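\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Multiplicity, multiplier ideals, and a general line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 13H15, 14F18, 13A35.}
\keywords{Multiplier ideal, Samuel multiplicity, flag valuation.}

\begin{abstract}
Let $\fa$ be an $\fm$-primary ideal in an $n$-dimensional regular local ring
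$(R,\fm)$, essentially of finite type over a field of characteristic zero.
De Fernex proved that $e(\fa)\ge (n+k)^n/c^n$ if $\J(\fa^c)\subseteq\fm^{k+1}$.
We give a short proof, based on restriction along a flag that ends with a general
line. It involves no degeneration to monomial ideals and no symmetrization.
The same argument gives the bound on the colength, the case of equality,
and the analogous statements for test ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a regular local ring of dimension $n\ge1$, essentially of finite
type over a field of characteristic zero, and let $\fa\subseteq R$ be a nonzero
ideal. Choose a log resolution $\mu\colon Y\to\Spec R$ of $\fa$, with relative
canonical divisor $K_\mu$, and write $\fa\cO_Y=\cO_Y(-E)$. The multiplier ideal of
$\fa$ with rational exponent $c>0$ is
$$
\J(\fa^c)=\mu_*\cO_Y(K_\mu-\lfloor cE\rfloor)\subseteq R .
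$$
The multiplier ideal of an effective $\mathbb Q$-divisor is defined in the same way;
see \cite[Chapter~9]{Laz}.

Suppose that $\fa$ is $\fm$-primary. De Fernex, Ein and Musta\c t\u a \cite{dFEM1}
showed that the Samuel multiplicity $e(\fa)$ is at least $n^n/c^n$ as soon as
$\J(\fa^c)\ne R$. The main result of \cite{dF} says how this bound grows with the
order of the multiplier ideal.

\begin{thm}[de Fernex]\label{intro}
Let $\fa$ be $\fm$-primary, let $c>0$ be rational, and let $k\ge0$ be an integer.
If $\J(\fa^c)\subseteq\fm^{k+1}$, then
$$
c^n\,e(\fa)\ge e(\fm^{n+k})=(n+k)^n .
$$
\end{thm}

The proof in \cite{dF} passes to a polynomial ring, degenerates $\fa$ to a monomial
ideal, controls the multiplier ideal in the degeneration, and applies Howald's
formula \cite{How}. Its main part is a volume estimate. The Newton polyhedron is
averaged radially over the symmetric group, the average is shown to be convex and to
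have no larger covolume, and the volumes cut out by a family of hyperplanes are
minimized by calculus.

The purpose of this paper is to give a proof with none of these steps. Let $d$ be
the order of $\fa$, and take coordinates such that $\fa$ still has order $d$ on the
$x_n$-axis. We use the hypothesis only along this line. The restriction theorem
shows that the normalized initial exponents of the elements of the powers of $\fa$
avoid a box. A hyperplane separating them from the box gives weights $w_i>0$ with
$$
c=w_1+\dots+w_n+kw_n,\qquad w_1\cdots w_n\ge\frac1{e(\fa)},\qquad w_n\ge\frac1d .
$$
The inequality of arithmetic and geometric means and the trivial bound
$e(\fa)\ge d^n$ then give
\begin{equation}\label{refined}
c\ \ge\ \frac{n}{e(\fa)^{1/n}}+\frac kd\ \ge\ \frac{n+k}{e(\fa)^{1/n}} ,
\end{equation}
which is slightly more than Theorem~\ref{intro}. The case $k=0$ is not assumed.
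The same weights give de Fernex's bound on the length of $R/\fa$ and his description
of the case of equality. We do not discuss the separate inequality for lengths in
dimension at most three proved in \cite[Section~4]{dF}.

Most of the tools are borrowed. The combination of a supporting hyperplane, a
covering by unit cubes and the inequality of the means comes from \cite{dFEM1}, as
does the use of Rees's theorem and of all powers of $\fa$ at once in the case of
equality; see also \cite{Mus}. Versions in which the coordinates play unequal roles
appear in \cite[Section~2]{dFEM2} and \cite[Theorem~5.6]{HMTW}. The latter, a result
in positive characteristic, gives for the ideal $(x_1,\dots,x_{n-1},x_n^{k+1})$ the
constant $(k+1)n^n$, which is in general smaller than $(n+k)^n$. Convex sets attached
to flag valuations go back to Okounkov (see \cite{LM}, and \cite{KK} for the local
theory), and iterating inversion of adjunction along a flag is a familiar device.
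For $k=0$, Demailly and Pham \cite{DP} refined the bound by means of the order and
the other mixed multiplicities of $\fa$. Recent inductive arguments for $k=0$ are due
to Baily \cite{Bai} and Pham \cite[Proposition~6.6]{Pha}. The weighted thresholds
studied in \cite{Pha} detect the condition $\fm^k\not\subseteq\J(\fa^c)$, which for
$k>0$ is weaker than ours. What we add is the observation that, for a general line,
the extra term $kw_n$ is controlled by the order of $\fa$ alone. We are not aware of
an earlier proof of Theorem~\ref{intro} along these lines.

De Fernex also proved his results in positive characteristic, for the test ideals
of Hara and Yoshida \cite{HY}; the case $k=0$ is due to Takagi and Watanabe
\cite{TW}. In the last section we recover these bounds by changing one step of the
proof.

\section{Basics on flag valuations}\label{S-basics}

We write $\N=\{0,1,2,\dots\}$ and order $\N^n$ lexicographically: $u<v$ if the first
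nonzero entry of $v-u$ is positive. This is a well-ordering. The standard scalar
product on $\R^n$ is denoted by $w\cdot u$, and length by $\ell$.

Let $(R,\fm)$ be a regular local ring containing a field, and fix a regular system of
parameters $x_1,\dots,x_n$. After choosing a coefficient field in the completion, we
can expand the elements of $R$ as power series in the $x_i$. For $f\ne0$, let
$$
\nu(f)=(\nu_1(f),\dots,\nu_n(f))\in\N^n
$$
be the least $u$ such that the monomial $x^u$ occurs in $f$. Clearly
$\nu(fg)=\nu(f)+\nu(g)$. If $n\ge2$ and $f=x_1^ag$ with $g\notin(x_1)$, then
\begin{equation}\label{recursion}
\nu(f)=(a,\nu(\bar g)),
\end{equation}
where $\bar g$ is the image of $g$ in $R/(x_1)$ and $\nu(\bar g)$ is computed with
respect to $x_2,\dots,x_n$.

\begin{lem}\label{count}
Let $\fb$ be an $\fm$-primary ideal, and let $w_1,\dots,w_n$ and $m$ be positive
numbers such that $w\cdot\nu(f)\ge m$ for every nonzero $f\in\fb$. Then
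$$
n!\,\ell(R/\fb)\ge\frac{m^n}{w_1\cdots w_n}.
$$
\end{lem}

\begin{proof}
Let $u(1)<\dots<u(N)$ be the points $u\in\N^n$ with $w\cdot u<m$. If
$g\in(x^{u(j+1)},\dots,x^{u(N)})$, then $\nu(x^{u(j)}-g)=u(j)$, and so
$x^{u(j)}-g\notin\fb$. Thus the ideals $\fb+(x^{u(j)},\dots,x^{u(N)})$, for
$j=1,\dots,N+1$, form a strictly decreasing chain ending with $\fb$, and
$\ell(R/\fb)\ge N$. The $N$ unit cubes $u(j)+[0,1)^n$ cover the simplex
$\{t\in\R_{\ge0}^n\mid w\cdot t<m\}$, whose volume is $m^n/(n!\,w_1\cdots w_n)$.
\end{proof}

In the rest of this section $R$ is essentially of finite type over a field of
characteristic zero. We need the restriction theorem for multiplier ideals
(see \cite[Section~9.5.A]{Laz}), in the form that allows a fractional multiple of the
hypersurface. We recall how it follows from local vanishing
\cite[Theorem~9.4.1]{Laz}, which states that
$R^i\mu_*\cO_Y(K_\mu-\lfloor\mu^*\Delta\rfloor)=0$ for $i>0$ when $\mu$ is a log
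resolution of an effective $\mathbb Q$-divisor $\Delta$ on a smooth variety. This
applies to $\Spec R$, since it is compatible with localization and with extension of
the ground field.

\begin{thm}[Restriction theorem]\label{restriction}
Let $n\ge2$, $X=\Spec R$ and $H=\Spec R/(x_1)$. Let $D$ be an effective
$\mathbb Q$-divisor on $X$ whose support does not contain $H$, and let $0\le t<1$ be
rational. Then
$$
\J(H,D|_H)\subseteq\J(X,D+tH)\cdot\cO_H .
$$
\end{thm}

\begin{proof}
Let $\mu\colon Y\to X$ be a log resolution of $D+H$, let $H'$ be the strict transform
of $H$, and let $\eta\colon H'\to H$ be the induced map. Put
$A=K_\mu-\lfloor\mu^*D\rfloor-\mu^*H+H'$. By adjunction and the normal crossing
condition, $A|_{H'}=K_\eta-\lfloor\eta^*(D|_H)\rfloor$. Local vanishing for $D+H$ gives
$R^1\mu_*\cO_Y(A-H')=0$, so restriction maps $\mu_*\cO_Y(A)$ onto $\J(H,D|_H)$.
Since $t<1$, we have $A\le K_\mu-\lfloor\mu^*(D+tH)\rfloor$, and hence
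$\mu_*\cO_Y(A)\subseteq\J(X,D+tH)$.
\end{proof}

\begin{lem}\label{flag}
Let $f\in R$ be nonzero, let $s>0$ be rational, and let $k\in\N$. If
$\J(f^s)\subseteq\fm^{k+1}$, then either $s\nu_i(f)\ge1$ for some $i<n$, or
$s\nu_n(f)\ge k+1$.
\end{lem}

\begin{proof}
If $n=1$, then $\J(f^s)=\fm^{\lfloor s\nu_1(f)\rfloor}$ and the claim is clear.
If $n\ge2$, write $f=x_1^ag$ as in \eqref{recursion}. We may assume that $sa<1$.
Theorem~\ref{restriction}, with $D=s\dv(g)$ and $t=sa$, shows that
$\J(\bar g^{\,s})\subseteq(\fm/(x_1))^{k+1}$. We conclude by \eqref{recursion} and
induction on $n$.
\end{proof}

\section{Lower bounds for length and multiplicity}\label{S-statements}

In this section and the next, $(R,\fm)$ is as in the introduction, $\fa$ is an
$\fm$-primary ideal, and $c>0$ is a rational number and $k\in\N$ an integer such that
$$
\J(\fa^c)\subseteq\fm^{k+1}.
$$
We denote by $d\ge1$ the order of $\fa$, that is, the largest integer with
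$\fa\subseteq\fm^d$. Apart from the term involving $d$, the following statements are
those of \cite[Section~2]{dF}.

\begin{thm}\label{length}
We have $\ell(R/\fa)\ge (n+k)^n/(n!\,c^n)$, with strict inequality when $n\ge2$.
\end{thm}

The next statement is \eqref{refined}, and contains Theorem~\ref{intro}.

\begin{thm}\label{mult}
We have $c\ge n/e(\fa)^{1/n}+k/d$ and $e(\fa)\ge(n+k)^n/c^n$.
\end{thm}

\begin{thm}\label{equality}
The equality $e(\fa)=(n+k)^n/c^n$ holds precisely when $(n+k)/c$ is an integer and
$\fa$ has integral closure $\fm^{(n+k)/c}$.
\end{thm}

For the last theorem only, we use the theorem of Rees \cite{Rees}: two
$\fm$-primary ideals $\fa\subseteq\fb$ of a regular local ring have the same
multiplicity if and only if they have the same integral closure.

\section{Proofs of Theorems~\ref{length}, \ref{mult} and~\ref{equality}}\label{S-proofs}

We first turn the hypothesis on $\J(\fa^c)$ into a system of weights. At this point
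the regular system of parameters defining $\nu$ is arbitrary.

\begin{prop}\label{weights}
There are positive real numbers $w_1,\dots,w_n$ such that
$$
w_1+\dots+w_n+kw_n=c
$$
and $w\cdot\nu(f)\ge m$ for every integer $m\ge1$ and every nonzero $f\in\fa^m$.
\end{prop}

\begin{proof}
Consider the sets
\begin{align*}
\Gamma&=\{\nu(f)/m\mid m\ge1,\ 0\ne f\in\fa^m\},\\
B&=\{t\in\R^n\mid ct_i<1\text{ for }i<n,\ ct_n<k+1\}.
\end{align*}
For nonzero $f\in\fa^m$, the definition of multiplier ideals gives
$\J(f^{c/m})\subseteq\J(\fa^c)\subseteq\fm^{k+1}$. So $\Gamma\cap B=\emptyset$ by
Lemma~\ref{flag}.

If $f\in\fa^m$ and $g\in\fa^r$ are nonzero, then $f^rg^m\in\fa^{2mr}$, and
$\nu(f^rg^m)/(2mr)$ is the midpoint of $\nu(f)/m$ and $\nu(g)/r$. Hence the closure of
$\Gamma$ is convex. It is disjoint from the open convex set $B$, so there is a nonzero
$w\in\R^n$ with
$$
\sup_{t\in B}w\cdot t\le\inf_{t\in\Gamma}w\cdot t .
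$$
As the supremum is finite, all $w_i$ are nonnegative. The supremum is therefore equal
to $(w_1+\dots+w_n+kw_n)/c>0$, and we rescale $w$ to make it $1$. Finally, $w_i>0$
because $\fa$ contains a power of $x_i$.
\end{proof}

\begin{proof}[Proof of the three theorems]
Pick $f\in\fa$ of order $d$. Since $R/\fm$ is infinite, the initial form of $f$ is
nonzero on some tangent vector, so we can choose $x_1,\dots,x_n$ such that $x_n^d$
occurs in $f$. Then $\nu(f)=(0,\dots,0,d)$, and the weights of
Proposition~\ref{weights} satisfy
\begin{equation}\label{last}
w_n\ge1/d .
\end{equation}
For every $m\ge1$, Lemma~\ref{count} and the inclusion $\fa^m\subseteq\fm^{md}$ give
\begin{equation}\label{two}
n!\,\ell(R/\fa^m)\ge\frac{m^n}{w_1\cdots w_n},\qquad
n!\,\ell(R/\fa^m)\ge\prod_{j=0}^{n-1}(md+j).
\end{equation}

Let $\lambda>0$ be defined by either $\lambda^n=n!\,\ell(R/\fa)$ or
$\lambda^n=e(\fa)$. Take $m=1$ in \eqref{two} in the first case; in the second, divide
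by $m^n$ and let $m\to\infty$. In both cases we get $\prod_i(\lambda w_i)\ge1$ and
$\lambda\ge d$. By the inequality of arithmetic and geometric means and \eqref{last},
\begin{equation}\label{final}
c\lambda=\sum_{i=1}^n\lambda w_i+k\lambda w_n\ \ge\ n+\frac{k\lambda}{d}\ \ge\ n+k .
\end{equation}
This proves Theorem~\ref{mult} and the weak inequality in Theorem~\ref{length}.

Suppose now that $c\lambda=n+k$. Then $\sum_i\lambda w_i=n$, and equality of the means
forces $\lambda w_i=1$ for all $i$. Thus $\lambda=1/w_n\le d$, and so $\lambda=d$.
If $\lambda^n=n!\,\ell(R/\fa)$ and $n\ge2$, this contradicts the second inequality in
\eqref{two}, which completes the proof of Theorem~\ref{length}. If
$\lambda^n=e(\fa)$, it says that $(n+k)/c=d$ and $e(\fa)=d^n=e(\fm^d)$. Since
$\fa\subseteq\fm^d$ and $\fm^d$ is integrally closed, Rees's theorem shows that $\fm^d$
is the integral closure of $\fa$. Conversely, an ideal with integral closure
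$\fm^{(n+k)/c}$ has multiplicity $(n+k)^n/c^n$. This proves Theorem~\ref{equality}.
\end{proof}

\begin{rmk}
The choice of the line matters. For $\fa=(x,y^2)$ in dimension two, with $k=1$, the
weights $1$ for $x$ and $1/2$ for $y$ satisfy Proposition~\ref{weights} with $c=2$ if
$x_n=y$, although $c^2e(\fa)=8<9$. The $y$-axis is the one direction in which the
order of $\fa$ jumps, and \eqref{last} fails for it. With $x_n=x$ the same weights
give $c=5/2$.
\end{rmk}

\section{Analogues in positive characteristic}\label{S-p}

Let now $(R,\fm)$ be a regular local ring of dimension $n\ge1$, essentially of finite
type over a perfect field of characteristic $p>0$. We let $q$ range over the powers
$p,p^2,\dots$, and write $I^{[q]}$ for the ideal generated by the $q$-th powers of the
elements of an ideal $I$. By \cite[Definition~2.9 and Proposition~2.22]{BMS}, the test
ideal $\tau(\fa^c)$ of \cite{HY} is the smallest ideal $I$ such that
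$\fa^{\lceil cq\rceil}\subseteq I^{[q]}$ for all $q$.

\begin{thm}
Let $\fa\subset R$ be $\fm$-primary, let $c>0$ be rational, and let $k\in\N$. If
$\tau(\fa^c)\subseteq\fm^{k+1}$, then the conclusions of Theorems~\ref{length},
\ref{mult} and~\ref{equality} hold.
\end{thm}

\begin{proof}
We use the hypothesis only in the form
\begin{equation}\label{frob}
\fa^{\lceil cq\rceil}\subseteq(\fm^{k+1})^{[q]}\quad\text{for all }q .
\end{equation}
Passing to $R[z]_{\fm R[z]}$ preserves \eqref{frob}, the dimension, the order of $\fa$
and the colengths of its powers. So we may assume that the residue field is infinite
in every step except the appeal to Rees's theorem, which we make in the original ring.

The characteristic entered Section~\ref{S-proofs} in only one other place, the proof
that $\Gamma\cap B=\emptyset$. Let $f\in\fa^m$ be nonzero, and put
$r_q=\lceil cq/m\rceil$. By \eqref{frob},
$$
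f^{r_q}\in\fa^{\lceil cq\rceil}\subseteq(x_1^q,\dots,x_{n-1}^q,x_n^{(k+1)q}).
$$
Every monomial occurring in $f^{r_q}$ is then divisible by one of these $n$ generators.
In particular this holds for the monomial with exponent $r_q\nu(f)$, which means that
$r_q\nu(f)/(cq)\notin B$. Since $B$ is open, letting $q\to\infty$ gives
$\nu(f)/m\notin B$.
\end{proof}

\end{document}
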